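\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\OG}{\mathcal{O}G}
\newcommand{\OH}{\mathcal{O}H}
\newcommand{\ON}{\mathcal{O}N}
\newcommand{\OP}{\mathcal{O}P}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\title{Green correspondence and tensor products of\\
linear source invertible bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Linckelmann and Livesey embeds the linear source Picard group
of a block in that of its Brauer correspondent by means of the Green
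correspondence. We give a short proof, which compares two direct sum
decompositions of a single bimodule. It uses neither source algebras nor
fusion systems, treats linear and trivial sources together, and needs no
hypothesis on the size of the coefficient ring.
\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of prime characteristic $p$, and $\CO$ is
either $k$ itself or a complete discrete valuation ring with residue field
$k$. We do not require $k$ to be perfect, and we make no assumption about
splitting fields.

Let $B$ be a block algebra of a finite group $G$ over $\CO$. Recall that a
$B$-$B$-bimodule $X$ is {\it invertible} if there is a bimodule $X^{-1}$
with $X\otimes_B X^{-1}\cong B\cong X^{-1}\otimes_B X$, both $X$ and
$X^{-1}$ being finitely generated projective on either side. Under
$\otimes_B$, the isomorphism classes of these bimodules form the group
$\Pic(B)$. Like $B$ itself, an invertible bimodule is an indecomposable
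$\CO(G\times G)$-module, so it has vertices and sources. A source is
{\it linear} if it is free of rank one over $\CO$. The invertible
bimodules with a linear source form a subgroup $\CL(B)$ of $\Pic(B)$, and
those with a trivial source form a subgroup $\CT(B)$ of $\CL(B)$; see
\cite{BoKL}, or Lemma \ref{subgroups} below. Our purpose is to give an
elementary proof of the main result of \cite{LiLi}.

\begin{Theorem}[{Linckelmann and Livesey \cite[Theorem 1.1]{LiLi}}]
\label{main}
Let $B$ be a block of $\OG$ with defect group $P$, and let $C$ be its
Brauer correspondent in $\ON$, where $N=N_G(P)$. Suppose that $X$ is an
invertible $B$-$B$-bimodule with a linear source and with vertex
$Q\leq P\times P$.
\begin{enumerate}
\item[{\rm (i)}]
We have $N_{G\times G}(Q)\leq N\times N$. Up to isomorphism, the Green
correspondent $f(X)$ of $X$ for $N\times N$ is the same for all vertices
$Q\leq P\times P$.
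\item[{\rm (ii)}]
The module $f(X)$ is an invertible $C$-$C$-bimodule. Its sources are
linear, and they are trivial if those of $X$ are.
\item[{\rm (iii)}]
The resulting map $f:\CL(B)\to\CL(C)$ is an injective homomorphism of
groups, and it sends $\CT(B)$ into $\CT(C)$.
\end{enumerate}
\end{Theorem}

The proof in \cite{LiLi} represents $X$ by an automorphism of a source
algebra of $B$, and modifies this automorphism until it stabilises a
source algebra of $C$. It depends on the structure of blocks with a normal
defect group, on Puig's embedding of one source algebra in the other, and
on an averaging argument with $2$-cocycles. The passage from $\CT(B)$ to
$\CL(B)$ is a separate argument, based on \cite{BoKL} and \cite{Lifocal}.
For trivial sources, the invertibility of $f(X)$ also follows from a
theorem of Boltje and Perepelitsky on $p$-permutation equivalences
\cite[Theorem 1.3(d)]{BoPe}, which rests on their theory of Brauer pairs
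and Brauer constructions for such equivalences. Huang \cite{Huslash}
obtains Morita equivalences between Brauer correspondents in a similar
way, with slash functors in place of the Brauer construction.

We start instead from the formula
\[
f(X)\otimes_{\ON} f(X')\cong f(X\otimes_B X'),
\]
which we prove before knowing that $f(X)$ is invertible, or even that it
belongs to $C$. Both facts then follow from $f(B)\cong C$. The proof of
the formula has two steps. The first (Lemma \ref{local}) recognises Green
correspondents by restriction to $P\times P$. There $f(X)$ becomes a sum
of bimodules which are free of rank one over $\OP$ on either side, while
the error terms of the Green correspondence have no such summand. The
second (Proposition \ref{product}) decomposes
\[
X\otimes_{\ON} f(X')\otimes_{\ON}\OG
\]
in two ways, by inducing $f(X')$ and by restricting $X$, and applies the
Krull--Schmidt theorem.

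Discarding terms with small vertices from a tensor product of Green
decompositions is a familiar device. For instance, Huang
\cite[Section 3]{HuBroue}, adapting an argument of Boltje, uses it to
obtain congruences between ranks. Our contribution is the direct
derivation of the formula above. Apart from textbook material, everything
we need is proved below.

\section{Background}

We keep the notation $G$, $B$, $P$, $N$, $C$ of Theorem \ref{main}. All
modules are finitely generated, so the Krull--Schmidt theorem applies. We
write $U\mid U'$ if $U$ is isomorphic to a direct summand of $U'$. For a
subgroup $H$ of $G$, we abbreviate $\otimes_{\OH}$ to $\otimes_H$. An
{\it $H$-bimodule} is an $\OH$-$\OH$-bimodule, identified with an
$\CO(H\times H)$-module by the rule $(x,y)m=xmy^{-1}$. Thus
$\Ind_{H\times H}^{G\times G}(U)\cong\OG\otimes_H U\otimes_H\OG$. If an
indecomposable $H$-bimodule $U$ has a vertex contained in $R\times R'$,
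where $R,R'\leq H$, then it is projective relative to $R\times H$ and to
$H\times R'$. This means that
\begin{equation}\label{relproj}
U\mid \OH\otimes_R U\qquad\text{and}\qquad U\mid U\otimes_{R'}\OH .
\end{equation}
Besides Mackey's formula and the basic properties of vertices and sources,
we use two classical results.

\begin{Proposition}[{Green correspondence; \cite{Green},
\cite[Section 5.2]{LiBookI}}] \label{Green}
Let $\Gamma$ be a finite group, $X$ an indecomposable $\CO\Gamma$-module
with vertex $Q$ and $\CO Q$-source $V$, and
$N_\Gamma(Q)\leq\Lambda\leq\Gamma$. Up to isomorphism,
$\Res^\Gamma_\Lambda(X)$ has a unique indecomposable summand $Y$ with
vertex $Q$. It has source $V$, and
\[
\Res^\Gamma_\Lambda(X)\cong Y\oplus T,\qquad
\Ind^\Gamma_\Lambda(Y)\cong X\oplus S,
\]
where each indecomposable summand of $T$ (respectively, of $S$) is
projective relative to ${}^gQ\cap\Lambda$ (respectively, to
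${}^gQ\cap Q$) for some $g\in\Gamma\setminus\Lambda$.
\end{Proposition}

\begin{Proposition}[{\cite[Sections 6.2 and 6.7]{LiBookII}}] \label{Brauer}
The $G$-bimodule $B$ has vertex $\{(u,u)\mid u\in P\}$ and trivial source,
and its Green correspondent for $N\times N$ is $C$.
\end{Proposition}

In particular, $B\mid\OG\otimes_P\OG$. An indecomposable $B$-$B$-bimodule
$X\cong B\otimes_G X\otimes_G B$ is therefore a summand of
$\OG\otimes_P X\otimes_P\OG$, and so it always has a vertex in
$P\times P$.

\begin{Definition}
A $P$-bimodule is {\it thin} if it is free of rank one both as a left and
as a right $\OP$-module. For $P\leq H\leq G$, we call an $H$-bimodule
\begin{itemize}
\item {\it pure} if its restriction to $P\times P$ is a direct sum of thin
bimodules;
\item {\it negligible} if its restriction to $P\times P$ has no thin
summand;
\item {\it small} if the vertices of all its indecomposable summands have
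order less than $|P|$.
\end{itemize}
\end{Definition}

\begin{Lemma} \label{basic}
Let $P\leq H\leq G$, and let $U$, $U'$ be $H$-bimodules.
\begin{enumerate}
\item[{\rm (i)}]
The pure bimodules and the negligible bimodules are each closed under
finite direct sums and direct summands. Only the zero bimodule is both
pure and negligible.
\item[{\rm (ii)}]
If $U$ and $U'$ are pure, then so is $U\otimes_P U'$.
\item[{\rm (iii)}]
If $U$ is small, then $U$, $U\otimes_H U'$ and $U'\otimes_H U$ are
negligible.
\end{enumerate}
\end{Lemma}

\begin{proof}
Thin bimodules are indecomposable because $\OP$ is local, so (i) follows
from the Krull--Schmidt theorem. The tensor product over $\OP$ of two thin
bimodules is thin, which gives (ii).

For (iii), we may take $U$ indecomposable. Let $R$ be the image of a
vertex of $U$ under the first projection, so that $|R|<|P|$. Suppose that
$W$ is a thin summand of the restriction of $U\otimes_H U'$. Tensoring
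with the trivial module $\CO$ and using \eqref{relproj}, we get
\[
W\otimes_P\CO\ \mid\ \Res^H_P\Ind_R^H(U\otimes_H U'\otimes_P\CO)
\]
as left $\OP$-modules. By Mackey's formula, $W\otimes_P\CO$ is projective
relative to a proper subgroup of $P$. But it is $\CO$-free of rank one,
so on its endomorphism ring $\CO$ the relative trace from a proper
subgroup is multiplication by a multiple of $p$. This contradicts Higman's
criterion. Hence $U\otimes_H U'$ is negligible. Exchanging left and right
deals with $U'\otimes_H U$, and taking $U'=\OH$ deals with $U$.
\end{proof}

\section{Tensor products of Green correspondents}

Parts (i) and (ii) of the next lemma are known; see \cite[7.6]{Puig} and
\cite[Lemmas 2.5 and 2.7]{LiLi}. Our argument for (ii) is the one given in
\cite{LiLi}.

\begin{Lemma} \label{local}
Let $X$ be an invertible $B$-$B$-bimodule with vertex $Q\leq P\times P$
and linear $\CO Q$-source $V$.
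\begin{enumerate}
\item[{\rm (i)}]
Both projections $Q\to P$ are isomorphisms, and $\Ind_Q^{P\times P}(V)$
is thin.
\item[{\rm (ii)}]
If $g\in G\times G$ and ${}^gQ\leq P\times P$, then $g\in N\times N$. In
particular, $N_{G\times G}(Q)\leq N\times N$.
\item[{\rm (iii)}]
The Green correspondent $Y$ of $X$ for $N\times N$ and $Q$ is pure, and
\[
\Res^{G\times G}_{N\times N}(X)\cong Y\oplus T,\qquad
\OG\otimes_N Y\otimes_N\OG\cong X\oplus S,
\]
where $T$ is small as a $P$-bimodule and $S$ is small as a $G$-bimodule.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $V\mid\Res^{G\times G}_Q(X)$, and $X$ is projective over $\OG$
on either side. So the restriction of $V$ to the kernel of either
projection is projective, hence free. Since $V$ has rank one, both kernels
are trivial. Next, $\ON$ is the direct sum of the thin bimodules spanned
by the cosets of $P$, so its summand $C$ is pure. As $C$ is a summand of
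the restriction of $B\cong X\otimes_G X^{-1}$, this tensor product is not
negligible. By Lemma \ref{basic}(iii), $X$ is not small. Thus
$|Q|\geq|P|$, and both projections are isomorphisms. It follows that each
of $P\times 1$ and $1\times P$ is a transversal for $Q$ in $P\times P$, so
$\Ind_Q^{P\times P}(V)$ is thin.

(ii) Write $g=(x,y)$. By (i), the projections of ${}^gQ$ are ${}^xP$ and
${}^yP$. If they lie in $P$, then $x,y\in N$.

(iii) We have $Y\mid\Ind_Q^{N\times N}(V)$. Since $P\times P$ is normal in
$N\times N$, this induced module restricts to a direct sum of
$N\times N$-conjugates of $\Ind_Q^{P\times P}(V)$. These are thin, so $Y$
is pure. Take $T$ and $S$ from Proposition \ref{Green}. By that
proposition and Mackey's formula, each indecomposable summand of $S$ or of
$\Res^{N\times N}_{P\times P}(T)$ is projective relative to
${}^gQ\cap(P\times P)$ for some $g\notin N\times N$. By (ii), this is a
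proper subgroup of ${}^gQ$, so its order is less than $|P|$.
\end{proof}

The following fact is implicit in the statement of Theorem \ref{main}.
Since \cite{BoKL} derives it with the help of source algebras, we include
a direct verification.

\begin{Lemma}[{cf.\ \cite[Lemma 2.6]{BoKL}}] \label{subgroups}
The sets $\CL(B)$ and $\CT(B)$ are subgroups of $\Pic(B)$.
\end{Lemma}

\begin{proof}
Both contain $B$. Both are closed under inverses, because $B$ is symmetric
and hence $X^{-1}$ is the $\CO$-dual of $X$. Let $X$, $Q$, $V$ be as in
Lemma \ref{local}, put $W=\Ind_Q^{P\times P}(V)$, and let $w$ generate the
$\CO$-module $1\otimes V\subseteq W$. Define $W'$ and $w'$ likewise for a
second such bimodule $X'$. Then
\[
X\otimes_G X'\ \mid\
\Ind_{P\times P}^{G\times G}(W\otimes_P\OG\otimes_P W').
\]
By Lemma \ref{local}(i), the sets $Pw$ and $wP$ are $\CO$-bases of $W$
which agree up to scalars, and similarly for $w'$. So the elements
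$w\otimes x\otimes w'$, for $x\in G$, form a basis of
$W\otimes_P\OG\otimes_P W'$ which $P\times P$ permutes up to scalars. The
indecomposable module $X\otimes_G X'$ is thus a summand of a module
induced from one of rank one. By Mackey's formula its sources are linear.
If $X$ and $X'$ have trivial sources, then all the scalars are $1$, and
$X\otimes_G X'$ is a summand of a permutation module.
\end{proof}

We come to the main step.

\begin{Proposition} \label{product}
Let $X$, $X'$ be invertible $B$-$B$-bimodules with linear sources, and put
$X''=X\otimes_G X'$. Let $Y$, $Y'$, $Y''$ be their Green correspondents
for $N\times N$, taken with respect to vertices in $P\times P$. Then
$Y\otimes_N Y'\cong Y''$ as $N$-bimodules.
\end{Proposition}

\begin{proof}
By Lemma \ref{subgroups}, we may apply Lemma \ref{local}(iii) to each of
$X$, $X'$, $X''$. We use its notation, with the corresponding primes. Put
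$Z=Y\otimes_N Y'$. By \eqref{relproj} we have $Y'\mid\ON\otimes_P Y'$, and
hence
\begin{equation}\label{overP}
Z\mid Y\otimes_P Y'\qquad\text{and}\qquad
T\otimes_N Y'\mid T\otimes_P Y'.
\end{equation}
In particular, $Z$ is pure by Lemma \ref{basic}(i) and (ii).

Consider the $N$-bimodule $M=X\otimes_N Y'\otimes_N\OG$. Inducing $Y'$
gives
\begin{equation}\label{first}
M\ \cong\ X\otimes_G(X'\oplus S')\ \cong\
Y''\oplus\bigl[\,T''\oplus(X\otimes_G S')\,\bigr],
\end{equation}
while restricting $X$ gives
\begin{equation}\label{second}
M\ \cong\ (Z\otimes_N\OG)\oplus
\bigl[\,T\otimes_N Y'\otimes_N\OG\,\bigr].
\end{equation}
Both terms in square brackets are negligible by Lemma \ref{basic}(iii).
Indeed, that statement applies with $H=G$ to $X\otimes_G S'$, and with
$H=P$ to $T''$ and to $T\otimes_P(Y'\otimes_N\OG)$. By \eqref{overP}, the
last bimodule has the bracket in \eqref{second} as a summand.

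Since $Y''$ is pure and nonzero, \eqref{first} shows that $M$ is not
negligible. Hence $Z\neq 0$ by \eqref{second}. Moreover, $\ON\mid\OG$ as
$N$-bimodules, so \eqref{second} gives $Z\mid M$. Being pure, $Z$ has no
indecomposable summand in common with the bracket in \eqref{first}. The
Krull--Schmidt theorem now gives $Z\mid Y''$. As $Y''$ is indecomposable,
$Z\cong Y''$.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The inclusion of the normaliser is Lemma \ref{local}(ii). In Lemma
\ref{local}(iii), the bimodule $Y$ is pure and $T$ is negligible. So
$f(X)=Y$ is, up to isomorphism, the only indecomposable summand of
$\Res^{G\times G}_{N\times N}(X)$ which is not negligible. This
description does not involve $Q$.

(ii) We have $f(B)\cong C$ by Proposition \ref{Brauer}. Applying
Proposition \ref{product} to $B\otimes_G X\cong X\cong X\otimes_G B$ gives
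\[
C\otimes_N f(X)\cong f(X)\cong f(X)\otimes_N C,
\]
so $f(X)$ is a $C$-$C$-bimodule. It is projective on either side, being a
summand of the restriction of $X$. The same holds for $f(X^{-1})$, and
Proposition \ref{product} gives
\[
f(X)\otimes_C f(X^{-1})\cong C\cong f(X^{-1})\otimes_C f(X).
\]
Thus $f(X)$ is invertible. By Proposition \ref{Green}, it has a source in
common with $X$.

(iii) By (ii), $f$ maps $\CL(B)$ into $\CL(C)$ and $\CT(B)$ into $\CT(C)$.
It is a homomorphism by Proposition \ref{product}. It is injective
because, by Lemma \ref{local}, $X$ is up to isomorphism the only
indecomposable summand of $\Ind_{N\times N}^{G\times G}(f(X))$ which is
not small.
\end{proof}

\begin{thebibliography}{WW}

\bibitem{BoKL} R. Boltje, R. Kessar, and M. Linckelmann, {\em On Picard
groups of blocks of finite groups.} J. Algebra {\bf 558} (2020), 70--101.

\bibitem{BoPe} R. Boltje and P. Perepelitsky, {\em $p$-permutation
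equivalences between blocks of group algebras.} arXiv:2007.09253 (2020).

\bibitem{Green} J. A. Green, {\em A transfer theorem for modular
representations.} J. Algebra {\bf 1} (1964), 73--84.

\bibitem{Huslash} X. Huang, {\em Stable equivalences with endopermutation
source, slash functors, and functorial equivalences.} arXiv:2306.00885
(2023).

\bibitem{HuBroue} X. Huang, {\em The Brou\'e invariant of a Morita
equivalence with an endopermutation source.} arXiv:2610.06560 (2026).

\bibitem{LiBookI} M. Linckelmann, {\em The block theory of finite group
algebras, Volume I.} London Math. Soc. Student Texts {\bf 91}, Cambridge
University Press, 2018.

\bibitem{LiBookII} M. Linckelmann, {\em The block theory of finite group
algebras, Volume II.} London Math. Soc. Student Texts {\bf 92}, Cambridge
University Press, 2018.

\bibitem{Lifocal} M. Linckelmann, {\em On automorphisms and focal
subgroups of blocks.} In: Geometric and topological aspects of the
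representation theory of finite groups, Springer Proc. Math. Stat.
{\bf 242} (2018), 235--249.

\bibitem{LiLi} M. Linckelmann and M. Livesey, {\em Linear source
invertible bimodules and Green correspondence.} arXiv:2004.10131 (2020).

\bibitem{Puig} L. Puig, {\em On the local structure of Morita and Rickard
equivalences between Brauer blocks.} Progress in Math. {\bf 178},
Birkh\"auser, Basel, 1999.

\end{thebibliography}

\end{document}
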